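\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\title{Limits of Modularity Maximization via Gaussian Noise Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the modularity of a network can be approximated. Modularity is the standard objective for community detection under degree heterogeneity. Its best known additive approximation has error $0.3790$ and rounds a semidefinite relaxation. Neither the integrality gap of this relaxation nor an explicit limit on efficient algorithms has been known. We show that the additive integrality gap equals a constant $\alpha_*$ defined by partitions of Gaussian space, with $0.33\le\alpha_*\le0.3790$. For multilayer networks, $\alpha_*$ is also the exact threshold of polynomial-time approximation under the Unique Games Conjecture. For a single simple graph, we prove that additive error $0.22$ is NP-hard under the Small-Set Expansion Hypothesis. Under the same hypothesis, we determine within a factor of two the loss that an efficient algorithm must incur when the optimal modularity is close to one. Both single-graph lower bounds come from one construction, whose vertices are multisets of vertices of a small-set expander.
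\end{abstract}

\section{Introduction}

Community detection divides the nodes of a network into densely connected groups, and it is used throughout the social and biological sciences (Fortunato, 2010). The most common criterion is the \emph{modularity} of Newman and Girvan (2004). It compares the fraction of edges inside the groups with the fraction predicted by the node degrees alone. The criterion extends to networks with several layers, where each layer has its own degrees (Mucha et al., 2010; Paul and Chen, 2021).

Maximizing modularity is NP-hard (Brandes et al., 2008), and so is approximating it within any constant factor (Dinh et al., 2015). Since the optimum lies in $[0,1]$, attention has turned to \emph{additive} error. The guarantee has been improved from $0.4672$ (Dinh et al., 2015) to $0.42084$ (Kawase et al., 2021) and recently to $0.3790$ (Garc\'ia-Soriano and Miyauchi, 2026). All three algorithms round the same semidefinite program (SDP).

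Two questions follow. How far can any rounding of this SDP go? How far can any efficient algorithm go? The usual tools for lower bounds do not apply directly, because the degree correction couples all pairs of nodes. A local gadget reduction preserves the sparse cuts of its input, and these cuts alone can give high modularity.

\medskip\noindent{\bf Our contributions.} Let $\Lambda(\rho)$ be the optimal modularity of Gaussian space in which edges join $\rho$-correlated points, and let $\alpha_*=\max_\rho\{\rho-\Lambda(\rho)\}$.
\begin{itemize}
\item We prove that the additive integrality gap of the SDP on simple graphs is exactly $\alpha_*$. This answers the first question and uses no complexity assumption.
\item We prove that $\alpha_*$ is the optimal polynomial-time error for multilayer networks under the Unique Games Conjecture. This answers the second question for such networks.
\item For one simple graph, we prove that distinguishing modularity about $\rho/(2-\rho)$ from modularity about $\Lambda(\rho)$ is NP-hard under the Small-Set Expansion Hypothesis. In particular, additive error $0.22$ is hard.
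\end{itemize}
We do not determine the computational threshold for one layer, which remains between $0.22$ and $\alpha_*$. We also locate the number $\alpha_*$ only within $[0.33,0.3790]$.

\medskip\noindent{\bf Related work.} Table~\ref{tab:comp} compares our results with the closest earlier ones.
\begin{itemize}
\item \textit{Algorithms for modularity.} Dense graphs admit arbitrarily small additive error (DasGupta and Desai, 2013). For general graphs, Kawase et al.\ (2021) analyze hyperplane rounding by a convexity argument, and our upper bound reuses that argument. Garc\'ia-Soriano and Miyauchi (2026) use the rounding of Frieze and Jerrum (1997) with seven clusters. They also show that their analysis cannot certify an error below $0.3785$ for mixtures from a specified family of roundings. Our lower bound covers every rounding.

\item \textit{Gaussian gap instances.} Gaussian space gives the tight SDP gaps for Max-Cut (Feige and Schechtman, 2002; O'Donnell and Wu, 2008), and we borrow the minimax viewpoint of the latter paper. The modularity SDP requires \emph{all} inner products to be nonnegative, which the Gaussian instance violates. Garc\'ia-Soriano and Miyauchi (2026) obtain a gap for correlation clustering by applying the inequality of Borell (1985) to each cluster. We use the same device for our numerical bounds.

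\item \textit{Hardness from expansion.} Our multilayer reduction follows Khot et al.\ (2007). Our single-layer construction is a variant of the reduction of Raghavendra et al.\ (2012). Section~\ref{sec:comp} states what we take from it and what is new.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccc}
\hline
& Kawase et al. & Garc\'ia-Soriano--Miyauchi & {\bf Ours}\\
\hline
Error of SDP rounding & $0.42084$ & $0.3790$ & $\alpha_*+\eps$\\
Lower bound for every rounding & -- & -- & $\alpha_*\ge0.33$\\
Hardness, multilayer & -- & -- & $\alpha_*-\eps$\\
Hardness, one layer & -- & -- & $0.22$\\
\hline
\end{tabular}
\caption{Additive errors for modularity. The last two rows use the assumptions of Section~\ref{sec:assump}.}\label{tab:comp}
\end{table}

\noindent{\bf Notation.} We write $[n]=\{1,\dots,n\}$ and let $\Delta_k$ be the probability simplex in $\R^k$. Norms of vectors are Euclidean, and norms of matrices are operator norms. For a random vector $Y$, $\Var(Y)=\E\|Y-\E Y\|^2$. The standard normal tail function is $\bar\Phi$, and logarithms are natural.

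\medskip\noindent{\bf Organization.} Section~\ref{sec:model} defines the problem and the curve $\Lambda$. Section~\ref{sec:limits} states the main theorems, and Section~\ref{sec:alg} gives the matching algorithm. Section~\ref{sec:comp} compares our construction with earlier reductions. Section~\ref{sec:sketch} outlines the proofs, which appear in full in the Appendix.

\section{Problem formulation and motivations}\label{sec:model}

\subsection{Modularity and its relaxation}

A \emph{weighted graph} on a finite set $U$ is a symmetric probability distribution $w$ on $U\times U$. Its marginal $\pi$ is the normalized degree sequence. A simple graph corresponds to the uniform distribution on its ordered edges. For a vector-valued function $f$ on $U$, put
\[
Q(w,f)=\E_{(u,v)\sim w}\langle f(u),f(v)\rangle-\big\|\E_{u\sim\pi}f(u)\big\|^2 .
\]
We call the two terms the \emph{edge term} and the \emph{degree tax}. A partition is identified with the function that sends each node to the basis vector of its community. Then $Q(w,f)$ is its modularity. A function $f\colon U\to\Delta_k$, for any $k$, is a \emph{soft partition}.

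A \emph{network} $\mathcal G=(w_1,\dots,w_T)$ consists of $T\ge1$ weighted graphs, called layers, on a common set $U$. We define $Q(\mathcal G,f)=T^{-1}\sum_jQ(w_j,f)$ and
\begin{align*}
Q^*(\mathcal G)&=\max\{Q(\mathcal G,f)\colon f\text{ is a partition}\},\\
\SDP(\mathcal G)&=\max\{Q(\mathcal G,f)\colon \|f(u)\|=1,\ \langle f(u),f(v)\rangle\ge0\text{ for all }u,v\}.
\end{align*}
The number of communities is unrestricted, and $Q^*\le\SDP$.

\subsection{Motivating examples}

\paragraph{One network.} For $T=1$, $Q$ is the Newman--Girvan modularity, and $\SDP$ is the relaxation used by the three algorithms cited above.

\paragraph{Multilayer networks.} Suppose several relations are recorded on the same nodes. A node may be a hub in one relation and peripheral in another, so each layer needs its own degree tax. Averaging the layer modularities over one common partition gives a criterion of the type studied by Paul and Chen (2021).

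\subsection{The Gaussian modularity curve}

\begin{defn}[Gaussian modularity]
Let $(Z,Z')$ be standard Gaussian vectors in $\R^d$ with $\E ZZ'^{\top}=rI$, where $r\in[0,1]$. For measurable $h\colon\R^d\to\Delta_k$, let
\[
\varphi_h(r)=\E\langle h(Z),h(Z')\rangle-\|\E h(Z)\|^2 .
\]
Define $\Lambda(r)=\sup_{d,k,h}\varphi_h(r)$ and $\alpha_*=\sup_{r\in[0,1]}\{r-\Lambda(r)\}$.
\end{defn}

The Hermite expansion gives $\varphi_h(r)=\sum_{i\ge1}W_ir^i$ with $W_i\ge0$ and $\sum_iW_i\le1$. Hence
\begin{equation}\label{eq:convex}
\varphi_h\text{ is convex and nondecreasing on }[0,1],\qquad 0\le\varphi_h(r)\le r .
\end{equation}
The function $\Lambda$ is convex, and therefore continuous on $(0,1)$. Also $\Lambda(0)=0$ and $\Lambda(1)=1$.

\begin{prop}[Values of the curve]\label{prop:values}
We have $\Lambda(0.8)\le0.47$ and $\Lambda(0.9)\le0.598$. In particular, $\alpha_*\ge0.33$. Let $\ell(u)=\sqrt{2u\log(1/u)/\pi}$. As $u\to0$,
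\[
\big(2^{-1/2}-o(1)\big)\,\ell(u)\le1-\Lambda(1-u)\le(1+o(1))\,\ell(u).
\]
The upper bound is achieved by $h(x)=e_{\arg\max_ix_i}$ on $\R^k$ with $k=\lceil u^{-1/2}\rceil$.
\end{prop}

\begin{rmk}[Upper bound on $\alpha_*$]
The computer-certified analysis of Garc\'ia-Soriano and Miyauchi (2026) bounds the loss of their rounding by $0.3790$, which gives $\alpha_*\le0.3790$. We quote this number, and no proof below uses it. Computing $\alpha_*$ exactly is a question of the same kind as the Standard Simplex Conjecture (Isaksson and Mossel, 2012), which fails for very many parts (Lu, 2026). Our theorems do not require knowledge of the optimal $h$.
\end{rmk}

\section{Critical values for approximation}\label{sec:limits}

\subsection{Assumptions}\label{sec:assump}

Let $G$ be a symmetric stochastic matrix on a set $V$ of size $n$, and put $e_G(S,S')=n^{-1}\sum_{a\in S,b\in S'}G(a,b)$. Suppose $\delta n\ge2$ is an integer. We call $G$ \emph{$(\eta,\delta)$-expanding} if $e_G(S,S)\le\eta\delta$ for every $S$ of size $\delta n$.

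\begin{assumption}[Small-Set Expansion Hypothesis; Raghavendra and Steurer, 2010]\label{as:sse}
For every $\eta>0$ there is $\delta>0$ such that the following two cases are NP-hard to distinguish. (Yes) Some $S$ of size $\delta n$ has $e_G(S,S)\ge(1-\eta)\delta$. (No) $G$ is $(\eta,\delta)$-expanding.
\end{assumption}

We may assume $\delta\le2\eta$, since otherwise there are no No instances (Lemma~\ref{lem:smooth}).

A \emph{unique game} is a bipartite graph with sides $I$ and $W$, with a permutation $\sigma_{ju}$ of $[N]$ on each edge $(j,u)\in I\times W$. A labeling $\chi\colon I\cup W\to[N]$ satisfies this edge if $\sigma_{ju}(\chi(u))=\chi(j)$. The value of the game is the largest fraction of satisfied edges. All vertices of $I$ may be taken to have equal degree (Khot and Regev, 2008).

\begin{assumption}[Unique Games Conjecture; Khot, 2002]\label{as:ugc}
For every $\zeta>0$ there is $N$ such that it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\zeta$.
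\end{assumption}

A proof of Assumption~\ref{as:ugc} has been announced (OpenAI, 2026). We keep it as a hypothesis.

\subsection{Critical value of the relaxation}

\begin{thm}[Integrality gap]\label{thm:gap}\leavevmode
\begin{itemize}
\item {\bf Impossibility.} For all $\rho\in(0,1)$ and $\eps>0$, there is a simple graph with $\SDP\ge\rho-\eps$ and $Q^*\le\Lambda(\rho)+\eps$.
\item {\bf Achievability.} Every network satisfies $Q^*\ge\SDP-\alpha_*$.
\end{itemize}
Consequently, the supremum of $\SDP-Q^*$ over simple graphs equals $\alpha_*$.
\end{thm}

Thus no rounding, even one that inspects the graph and takes exponential time, can guarantee a loss below $\alpha_*$ relative to the SDP value.

\subsection{Computational critical value for multilayer networks}

\begin{thm}[Multilayer threshold]\label{thm:multi}
Fix $\eps>0$. The number of layers is part of the input.
\begin{itemize}
\item {\bf Impossibility.} Under Assumption~\ref{as:ugc}, for every $\rho\in(0,1)$ it is NP-hard to distinguish $Q^*\ge\rho-\eps$ from $Q^*\le\Lambda(\rho)+\eps$, even if all layers are simple graphs. Hence additive error $\alpha_*-\eps$ is NP-hard.
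\item {\bf Achievability.} A randomized polynomial-time algorithm returns a partition of expected modularity at least $Q^*-\alpha_*-\eps$.
\end{itemize}
\end{thm}

\subsection{Computational limits for one layer}

\begin{thm}[Hardness for simple graphs]\label{thm:single}
Under Assumption~\ref{as:sse}, for all $\rho\in(0,1)$ and $\eps>0$, it is NP-hard to distinguish simple graphs with
\[
Q^*\ge\frac{\rho}{2-\rho}-\eps
\qquad\text{from those with}\qquad
Q^*\le\Lambda(\rho)+\eps .
\]
\end{thm}

At $\rho=0.9$, Proposition~\ref{prop:values} gives a gap of at least $9/11-0.598>0.2201$.

\begin{cor}[Additive error]\label{cor:add}
Under Assumption~\ref{as:sse}, approximating the modularity of a simple graph within additive error $0.22$ is NP-hard.
\end{cor}

\begin{cor}[Strong community structure]\label{cor:high}
On graphs with $Q^*\ge1-u$, a polynomial-time algorithm attains expected modularity at least $1-(1+o(1))\ell(u)$ as $u\to0$. Under Assumption~\ref{as:sse}, for every $c<1/2$ and all sufficiently small $u$, attaining $1-c\,\ell(u)$ on such graphs is NP-hard.
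\end{cor}

\section{Polynomial-time algorithm}\label{sec:alg}

The algorithm uses a fixed, finitely supported distribution $\mathcal D$ over functions $h\colon\R^d\to\Delta_k$.

\medskip\noindent\fbox{\parbox{0.96\textwidth}{
{\bf Algorithm: Gaussian partition rounding}
\begin{enumerate}
\item Solve the SDP to the required accuracy, obtaining unit vectors $f(u)\in\R^{|U|}$.
\item Draw $h\sim\mathcal D$ and a $d\times|U|$ matrix $\Gamma$ of independent standard Gaussians.
\item Independently for each node $u$, draw its community from the distribution $h(\Gamma f(u))$.
\end{enumerate}}}
\medskip

\begin{thm}[Error of the rounding]\label{thm:round}
Let $\varphi=\E_{h\sim\mathcal D}\varphi_h$. Let $c_j$ and $d_j$ be the edge term and the degree tax of $f$ in layer $j$. The output has expected modularity at least
\[
\frac1T\sum_{j=1}^T\{\varphi(c_j)-d_j\}.
\]
For every $\eps>0$, there is a choice of $\mathcal D$, independent of the network, for which this is at least $Q(\mathcal G,f)-\alpha_*-\eps$.
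\end{thm}

Theorem~\ref{thm:round} gives the achievability parts of Theorems~\ref{thm:gap} and~\ref{thm:multi}.

\section{Comparison with earlier reductions from small-set expansion}\label{sec:comp}

Raghavendra et al.\ (2012, Theorem 3.5) distinguish graphs that split into equal parts of expansion $u+o(u)$ from graphs in which sets expand as in Gaussian space with correlation $1-u/2$. Their theorem can be used to derive an unspecified positive additive hardness for modularity, as well as the hardness half of Corollary~\ref{cor:high}. We take two devices from their reduction: symmetrizing tuples of vertices, and erasing most coordinates of each tuple. Our results differ in three respects.
\begin{itemize}
\item \textit{Soundness.} Their bound treats one set at a time. We bound a whole partition by $\Lambda(\rho)$, which is needed for the exact constant in Theorem~\ref{thm:gap}. We control influences directly by exchangeability, without decoding a unique game.
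\item \textit{Completeness.} Their statement is asymptotic in the noise. We obtain $\rho/(2-\rho)$ at every $\rho$, using the minimum-hash rule of Broder (1997). This gives the explicit constant in Corollary~\ref{cor:add}.
\item \textit{Vector solution.} The same construction carries SDP vectors of value $\rho$, so the loss from $\rho$ to $\rho/(2-\rho)$ disappears in Theorem~\ref{thm:gap}. That loss is the only difference between the gaps in Theorems~\ref{thm:multi} and~\ref{thm:single}.
\end{itemize}

\section{Proof sketches}\label{sec:sketch}

\subsection{Proof sketch of Theorems~\ref{thm:gap} and~\ref{thm:single}}

From a base graph $G$ we build a graph whose vertices are multisets of marked vertices of $G$. Along an edge, about a $\rho$ fraction of the elements survive and move by the random walk of $G$. The others are replaced, and a few fresh elements are added.

A function of a multiset cannot tell a given element from the fresh ones. By Bessel's inequality, the effect of that element is therefore small in $L^2$, whatever the other elements are. Such an effect could still be large on a small set of vertices of $G$. If $G$ is a small-set expander, the random walk spreads it out. The invariance principle then bounds the modularity by $\Lambda(\rho)$.

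If instead $G$ has a small non-expanding set $S$, we label each multiset by the least mark among its elements in $S$. This proves Theorem~\ref{thm:single}. For Theorem~\ref{thm:gap}, we let $G$ be a noisy hypercube. We add the tensor squares of the elements of a multiset and project the sum onto the unit sphere.

\subsection{Proof sketch of Theorems~\ref{thm:multi} and~\ref{thm:round}}

With many layers, each vertex on one side of a unique game receives its own degree tax, so a local reduction suffices. For the algorithm, nonnegative inner products keep us in the range where $\varphi_h$ is convex. The minimax theorem then supplies one distribution $\mathcal D$ that works for all layers.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Borell, C. (1985). Geometric bounds on the Ornstein--Uhlenbeck velocity process. \emph{Z. Wahrsch. Verw. Gebiete}, 70.

Brandes, U., Delling, D., Gaertler, M., G\"orke, R., Hoefer, M., Nikoloski, Z., and Wagner, D. (2008). On modularity clustering. \emph{IEEE Trans. Knowl. Data Eng.}, 20.

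Broder, A. (1997). On the resemblance and containment of documents. \emph{Compression and Complexity of Sequences}.

DasGupta, B. and Desai, D. (2013). On the complexity of Newman's community finding approach for biological and social networks. \emph{J. Comput. Syst. Sci.}, 79.

Dinh, T., Li, X., and Thai, M. (2015). Network clustering via maximizing modularity: approximation algorithms and theoretical limits. \emph{ICDM}.

Feige, U. and Schechtman, G. (2002). On the optimality of the random hyperplane rounding technique for MAX CUT. \emph{Random Struct. Algorithms}, 20.

Fortunato, S. (2010). Community detection in graphs. \emph{Physics Reports}, 486.

Frieze, A. and Jerrum, M. (1997). Improved approximation algorithms for MAX $k$-CUT and MAX BISECTION. \emph{Algorithmica}, 18.

Garc\'ia-Soriano, D. and Miyauchi, A. (2026). Hermite brings a laptop: analyzing Frieze--Jerrum rounding yields improved approximations for clustering problems. arXiv:2609.35453.

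Isaksson, M. and Mossel, E. (2012). Maximally stable Gaussian partitions with discrete applications. \emph{Israel J. Math.}, 189.

Kawase, Y., Matsui, T., and Miyauchi, A. (2021). Additive approximation algorithms for modularity maximization. \emph{J. Comput. Syst. Sci.}, 117.

Khot, S. (2002). On the power of unique 2-prover 1-round games. \emph{STOC}.

Khot, S., Kindler, G., Mossel, E., and O'Donnell, R. (2007). Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.}, 37.

Khot, S. and Regev, O. (2008). Vertex cover might be hard to approximate to within $2-\eps$. \emph{J. Comput. Syst. Sci.}, 74.

Ledoux, M. (1994). Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space. \emph{Bull. Sci. Math.}, 118.

Lu, Z. (2026). Symmetry breaking and phase transitions in Gaussian noise stability. arXiv:2612.31389.

Mossel, E., O'Donnell, R., and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Ann. Math.}, 171.

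Mucha, P., Richardson, T., Macon, K., Porter, M., and Onnela, J.-P. (2010). Community structure in time-dependent, multiscale, and multiplex networks. \emph{Science}, 328.

Newman, M. and Girvan, M. (2004). Finding and evaluating community structure in networks. \emph{Phys. Rev. E}, 69.

O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.

O'Donnell, R. and Wu, Y. (2008). An optimal SDP algorithm for Max-Cut, and equally optimal Long Code tests. \emph{STOC}.

OpenAI (2026). The Unique Games Theorem. Preprint, github.com/openai/math.

Owen, D. (1956). Tables for computing bivariate normal probabilities. \emph{Ann. Math. Statist.}, 27.

Paul, S. and Chen, Y. (2021). Null models and community detection in multi-layer networks. \emph{Sankhya A}.

Raghavendra, P. and Steurer, D. (2010). Graph expansion and the Unique Games Conjecture. \emph{STOC}.

Raghavendra, P., Steurer, D., and Tulsiani, M. (2012). Reductions between expansion problems. \emph{CCC}; arXiv:1011.2586.

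Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.}, 8.
\par}

\appendix
\section{Proofs}

Each result is proved first, and its supporting lemmas follow it. By continuity of $\Lambda$, we take $\rho$ rational. We take $\eps=1/k$ for an integer $k\ge2$, and we prove the theorems with $O(\eps)$ in place of $\eps$.

\subsection{Notation and the multiset graph}

Let $(\Sigma,\nu)$ be a finite probability space. A pair $(X,X')$ in $\Sigma^N$ is \emph{$\rho$-correlated} if $X\sim\nu^N$ and, independently for each $i$, $X_i'$ equals $X_i$ with probability $\rho$ and is redrawn from $\nu$ otherwise. For $f\colon\Sigma^N\to\R^k$ with Efron--Stein decomposition $f=\sum_Jf_J$, put
\[
\Stab_\rho(f)=\E\langle f(X),f(X')\rangle=\sum_J\rho^{|J|}\E\|f_J\|^2,\qquad
\Inf_i^{\le d}(f)=\sum_{J\ni i,\ |J|\le d}\E\|f_J\|^2 .
\]
The full influence is $\Inf_i(f)=\E\|f-\E_{X_i}f\|^2\ge\Inf_i^{\le d}(f)$.

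{\bf Reduction to $k$ communities.} Merge the labels of a soft partition by a uniformly random map into $[k]$. This replaces each inner product $x$ by $x+(1-x)/k$ in expectation, so it multiplies $Q$ by $1-1/k$. Hence restricting to functions with values in $\Delta_k$ costs at most $\eps$.

{\bf The multiset graph.} Fix $\lambda\ge1$ and an integer $L\ge1$. Given $G$ on $V$ and $\delta$, set
\[
N=\lceil\lambda/(\eps\delta)\rceil,\qquad m=\lceil\eps N\rceil .
\]
Let $\nu$ be the law on $\{0,\dots,L\}$ with $\nu(0)=1-\eps$ and $\nu(l)=\eps/L$ for $l\in[L]$. Let $\Omega=\{\circ\}\cup(V\times[L])$, where $\circ$ denotes an empty slot. Write $[a,0]=\circ$, and write $[a,l]=(a,l)$ for $l\in[L]$. Let $\varpi$ be the law of $[a,x]$ for uniform $a\in V$ and independent $x\sim\nu$.

The weighted graph $H(G)$ has as vertices the multisets of $N+m$ elements of $\Omega$. An edge is sampled as follows.
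\begin{enumerate}
\item Draw $A\in V^N$ uniformly and, independently, a $\rho$-correlated pair $(X,X')$ from $\nu^N$.
\item Draw $B_i$ and $B_i'$ from $G(A_i,\cdot)$, all independently given $A$.
\item Draw $Y_1,\dots,Y_m,Y_1',\dots,Y_m'$ independently from $\varpi$.
\item Join $\{[B_i,X_i]\}_{i\le N}\cup\{Y_i\}_{i\le m}$ to $\{[B_i',X_i']\}_{i\le N}\cup\{Y_i'\}_{i\le m}$.
\end{enumerate}
We call the first $N$ slots \emph{shared} and the others \emph{fresh}. The edge law is symmetric, and each endpoint consists of $N+m$ independent draws from $\varpi$. For fixed parameters, $H(G)$ is computable in polynomial time.

\subsection{Soundness of the multiset graph}

\begin{prop}[Soundness]\label{prop:sound}
For all $\rho,\eps,\lambda,L$ there is $\eta_0>0$ with the following property. If $G$ is $(\eta,\delta)$-expanding with $\eta\le\eta_0$, then every soft partition $F$ satisfies $Q(H(G),F)\le\Lambda(\rho)+4\eps$.
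\end{prop}

\begin{proof}
At a cost of $\eps$, assume that $F$ takes values in $\Delta_k$. View $F$ as a symmetric function on $\Omega^{N+m}$. For $A\in V^N$ and $x\in\{0,\dots,L\}^N$, define
\[
f_A(x)=\E_{B,Y}\,F([B_1,x_1],\dots,[B_N,x_N],Y_1,\dots,Y_m),\qquad \mu_A=\E_Xf_A(X).
\]
The two endpoints of an edge are independent given $(A,X,X')$. Therefore
\begin{equation}\label{eq:decomp}
Q(H(G),F)=\E_A\big[\Stab_\rho(f_A)-\|\mu_A\|^2\big]+\Var(\mu_A).
\end{equation}

{\bf Step 1 (The means concentrate).} For $g\colon\Omega\to\R$, let $(Pg)(a)=\E\,g([b,x])$, where $b\sim G(a,\cdot)$ and $x\sim\nu$. Let $\bar g(a)$ be the same expectation conditioned on $x\ne0$. If $\E_\varpi g=0$, then $Pg=\eps(\bar g-\E\bar g)$. Thus $Pg$ has mean zero, and Jensen's inequality gives
\[
\E(Pg)^2\le\eps^2\,\E_{b,l}\,g(b,l)^2\le\eps\,\E_\varpi g^2,
\]
where $(b,l)$ is uniform on $V\times[L]$. The function $A\mapsto\mu_A$ is $P^{\otimes N}$ applied to $\E_YF$. Applying the bound to each Efron--Stein component yields $\Var(\mu_A)\le\eps\Var(F)\le\eps$.

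{\bf Step 2 (One slot has a small effect).} Fix $i\le N$ and all $(A_j,x_j)$ with $j\ne i$. Let $\psi(\omega)$ be the expectation of $F$ when slot $i$ holds $\omega$, taken over $Y$ and over $B_j$ for $j\ne i$. Put $c=\E_\varpi\psi$ and $g=\psi-c$. We claim that
\begin{equation}\label{eq:bessel}
\E_\varpi\|g\|^2\le1/m .
\end{equation}
Condition on the $B_j$ and place $Y_0\sim\varpi$ in slot $i$. Then $F$ is a symmetric function of the independent variables $Y_0,\dots,Y_m$. Its $m+1$ projections $\E[F\mid Y_j]-\E F$ are orthogonal and have equal norms. By Bessel's inequality, each has squared norm at most $\Var(F)/(m+1)\le1/m$. Averaging over the $B_j$ cannot increase the norm, which proves \eqref{eq:bessel}.

Let $M=\max\{1,L/(\eps\lambda)\}$ and $y_l(a)=\|g(a,l)\|/\sqrt2\in[0,1]$. By \eqref{eq:bessel},
\[
\|g(\circ)\|^2\le\frac2m,\qquad \E_a\,y_l(a)^2\le\frac{L}{\eps m}\le M\delta .
\]

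{\bf Step 3 (Influences are small).} If $x_i=0$, then $f_A(x)-c=g(\circ)$. If $x_i=l\ne0$, then $\|f_A(x)-c\|\le\sqrt2\,(Gy_l)(A_i)$. Lemma~\ref{lem:smooth} gives
\[
\E_{A_i,X_i}\|f_A-c\|^4\le4m^{-2}+48\,\eps M^2\eta^{2/7}\delta .
\]
The vector $c$ depends on neither $A_i$ nor $x_i$. Hence $\Inf_i(f_A)\le\E_X\|f_A-c\|^2$, and so $\Inf_i(f_A)^2\le\E_X\|f_A-c\|^4$. We have $N\eps\delta\le\lambda+1$. We also have $N\ge\lambda/(2\eps\eta)$, because $\delta\le2\eta$. Summing over $i$ gives
\begin{equation}\label{eq:inf}
\E_A\sum_{i=1}^N\Inf_i(f_A)^2\le\frac{8\eta}{\eps\lambda}+48(\lambda+1)M^2\eta^{2/7}.
\end{equation}

{\bf Step 4 (Conclusion).} Take $\tau$ from Lemma~\ref{lem:inv} for $(\nu,k,\rho,\eps)$. It does not depend on $\eta$, $\delta$ or $G$. Choose $\eta_0$ so that the right side of \eqref{eq:inf} is at most $\eps\tau^2$. By Markov's inequality, all influences of $f_A$ are at most $\tau$, except with probability $\eps$. Outside this event, the bracket in \eqref{eq:decomp} is at most $\Lambda(\rho)+\eps$, and it is always at most $1$. With Step 1, we obtain $Q(H(G),F)\le\Lambda(\rho)+3\eps$.
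\end{proof}

\noindent{\bf Useful lemmas for the proof of Proposition~\ref{prop:sound}}

\begin{lem}[Smoothing by a small-set expander]\label{lem:smooth}
Let $G$ be $(\eta,\delta)$-expanding with $0<\eta\le1$. Then $\delta\le2\eta$. If $M\ge1$ and $y\colon V\to[0,1]$ satisfies $\E y^2\le M\delta$, then $\E(Gy)^4\le12M^2\eta^{2/7}\delta$.
\end{lem}

\begin{proof}
Let $s=\delta n\ge2$, and let $|S|\le Cs$ with $C\ge1$. Enlarge $S$ if necessary, so that $|S|\ge s$. A uniformly random $s$-subset of $S$ contains any given one or two elements with probability at least $s(s-1)/|S|^2\ge1/(2C^2)$. Hence
\[
e_G(S,S)\le2C^2\eta\delta .
\]
The choice $S=V$ and $C=1/\delta$ gives $\delta\le2\eta$.

Put $\theta=\eta^{1/7}$, $S_1=\{y>\theta\}$ and $S_2=\{Gy>2\theta\}$. Since $\E(Gy)^2\le\E y^2$, Markov's inequality gives $|S_1\cup S_2|\le2Ms/\theta^2$. On $S_2$ we have $G\mathbf 1_{S_1}>\theta$, because $y\le\theta+\mathbf 1_{S_1}$. Therefore
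\[
\theta|S_2|/n\le e_G(S_1\cup S_2,S_1\cup S_2)\le8M^2\eta\delta/\theta^4 .
\]
It follows that $\E(Gy)^4\le4\theta^2M\delta+|S_2|/n\le12M^2\eta^{2/7}\delta$.
\end{proof}

\begin{lem}[Functions with low influences]\label{lem:inv}
Fix $(\Sigma,\nu)$, $k$, $\rho\in(0,1)$ and $\eps>0$. There are $d$ and $\tau>0$ such that, for every $N$ and every $f\colon\Sigma^N\to\Delta_k$ with $\max_i\Inf_i^{\le d}(f)\le\tau$,
\[
\Stab_\rho(f)-\|\E f\|^2\le\Lambda(\rho)+\eps .
\]
\end{lem}

\begin{proof}
This is a standard consequence of the following invariance principle (Mossel et al., 2010; the vector-valued form is in Isaksson and Mossel, 2012). Let $\xi_1,\dots,\xi_N$ be independent copies of a fixed centered random vector with finite support. Let $\xi_1^*,\dots,\xi_N^*$ be independent centered Gaussian vectors with the same covariance. Fix $d$ and a Lipschitz function $\Psi$ on $\R^r$. Let $R$ be an $r$-tuple of polynomials, multilinear in the $N$ blocks, with degrees at most $d$, variances at most $1$ and influences at most $\tau$. Then $|\E\Psi(R(\xi))-\E\Psi(R(\xi^*))|\to0$ as $\tau\to0$, uniformly in $N$ and $R$.

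For $\theta\in(0,1)$, let $f_1=\sum_J(1-\theta)^{|J|}f_J$. This is an average of values of $f$, so it takes values in $\Delta_k$. It has the same mean as $f$, and
\[
|\Stab_\rho(f)-\Stab_\rho(f_1)|\le\max_j2\theta j\rho^j\le2\theta/(1-\rho).
\]
Let $R$ be the part of $f_1$ of degree at most $d$, and let $\Pi$ be the Euclidean projection onto $\Delta_k$. Then $\E\|\Pi R-f_1\|^2\le\E\|R-f_1\|^2\le(1-\theta)^{2d}$. So replacing $f_1$ by $\Pi R$ changes $\Stab_\rho-\|\E\,\cdot\|^2$ by at most $4(1-\theta)^d$.

Write $R$ as a multilinear polynomial in the vectors $\phi(X_i)$, where $\phi$ lists an orthonormal basis of the centered functions on $\Sigma$. The blocks $\xi_i=(\phi(X_i),\phi(X_i'))$ have the covariance of a pair of standard Gaussian vectors with correlation $\rho$. Apply the invariance principle to $(R(X),R(X'))$. Use the Lipschitz test functions $(a,b)\mapsto\langle\Pi a,\Pi b\rangle$ and the coordinates of $\Pi a$. With $h=\Pi\circ R$ on Gaussian space, we get
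\[
\Stab_\rho(\Pi R)-\|\E\Pi R\|^2=\varphi_h(\rho)+o(1)\le\Lambda(\rho)+o(1)\qquad(\tau\to0).
\]
Choose $\theta$, then $d$, then $\tau$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:gap} (Impossibility) and Theorem~\ref{thm:single}}

We construct weighted graphs. Lemma~\ref{lem:simple} below converts them into simple graphs.

\begin{proof}[Proof of Theorem~\ref{thm:gap} (Impossibility)]
Take $\lambda=L=1$. Let $V=\{\pm1\}^D$, and let $G$ flip each coordinate independently with probability $\eps/2$. By hypercontractivity, a set $S$ of density $\delta$ has $e_G(S,S)\le\delta^{2/(2-\eps)}$ (O'Donnell, 2014, Chapter 9). Let $\delta$ be a small power of $1/2$, and let $2^D\delta\ge2$. Then $G$ is $(\eta,\delta)$-expanding with $\eta=\delta^{\eps/(2-\eps)}\le\eta_0$. By Proposition~\ref{prop:sound}, every soft partition of $H(G)$ has modularity at most $\Lambda(\rho)+4\eps$.

We now construct the vectors. For $a\in V$, the unit vector $\psi(a)=a\otimes a/D$ satisfies
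\[
\langle\psi(a),\psi(b)\rangle=(\langle a,b\rangle/D)^2\ge0 .
\]
For a multiset $u$ with at least one occupied slot, define, with multiplicities,
\[
f(u)=\frac{\sum_{(a,1)\in u}\psi(a)}{\big\|\sum_{(a,1)\in u}\psi(a)\big\|}.
\]
Give the multiset with only empty slots a unit vector orthogonal to every $\psi(a)$. All inner products are nonnegative, so $f$ is feasible.

Fix $\delta$, and hence $N$ and $m$, and let $D\to\infty$. For a random edge, $\langle\psi(B_i),\psi(B_i')\rangle\to(1-\eps)^4$ in probability. The inner product for any other pair of distinct slots tends to zero in probability, because it involves two independent uniform points. Let $R$ and $R'$ count the occupied slots at the two endpoints. Let $R_0$ count the shared slots that are occupied at both. By bounded convergence,
\[
\liminf_{D\to\infty}Q(H(G),f)\ge(1-\eps)^4\,\E\frac{R_0}{\sqrt{RR'}}-(1-\eps)^N,
\]
with the convention $0/0=0$. The last term bounds the limiting degree tax, to which only pairs of entirely empty multisets contribute.

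Now let $\delta\to0$, so that $N\to\infty$. By the law of large numbers, $R/N$ and $R'/N$ tend to $\eps(1+\eps)$, while $R_0/N\to\rho\eps+(1-\rho)\eps^2\ge\rho\eps$. The limit of the right side is at least $(1-\eps)^4\rho/(1+\eps)\ge\rho-5\eps$. Choosing $\delta$ small and then $D$ large gives $\SDP(H(G))\ge\rho-6\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
The reduction maps $G$ to $H(G)$. Proposition~\ref{prop:sound} handles the No case for any fixed $\lambda$ and $L$, once $\eta$ is small enough. It remains to treat the Yes case and to choose $\lambda$ and $L$.

Let $|S|=\delta n$ and $e_G(S,S)\ge(1-\eta)\delta$. Call an element $(a,l)$ \emph{special} if $a\in S$, and call $l$ its mark. Label each multiset by the least mark of a special element, or by $0$ if it has none. Put $p=\eps\delta$ and $\rho'=\rho(1-\eta)^2$. At one endpoint, a given slot is special with mark $l$ with probability $p/L$. By Cauchy--Schwarz,
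\[
\Prb(B_i\in S,\ B_i'\in S)=\E(G\mathbf 1_S)^2\ge e_G(S,S)^2/\delta\ge(1-\eta)^2\delta .
\]
So a shared slot is special with mark $l$ at both endpoints with probability at least $\rho'p/L$. By inclusion--exclusion, it is special with mark at most $l$ at one or both endpoints with probability at most $(2-\rho')pl/L$.

Let $E_{i,l}$ be the event that shared slot $i$ is special with mark $l$ at both endpoints, and that no other slot is special with mark at most $l$ at either endpoint. These events are disjoint, and each forces equal labels. Since the slots are independent, the edge term is at least
\[
\sum_{l=1}^L\frac{N\rho'p}{L}\Big(1-\frac{(2-\rho')pl}{L}\Big)^{N-1}\Big(1-\frac{pl}{L}\Big)^{2m}.
\]
The degree tax is at most the largest probability of a label, which is at most $(N+m)p/L+e^{-\lambda}$.

Let $\eta\to0$ with $\delta\le2\eta$. Then $Np\to\lambda$ and $mp\to\eps\lambda$. With $\kappa=2-\rho+2\eps$, our lower bound on the modularity converges to
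\[
\frac{\rho\lambda}{L}\sum_{l=1}^Le^{-\kappa\lambda l/L}-\frac{(1+\eps)\lambda}{L}-e^{-\lambda}.
\]
As $L\to\infty$, this tends to $\rho(1-e^{-\kappa\lambda})/\kappa-e^{-\lambda}$. Choose $\lambda$ large, then $L$ large, then $\eta$ small. The modularity is then at least $\rho/\kappa-\eps\ge\rho/(2-\rho)-3\eps$. All these choices depend only on $\rho$ and $\eps$.
\end{proof}

\noindent{\bf Useful lemma for the proofs of Theorems~\ref{thm:gap}--\ref{thm:single}}

\begin{lem}[Passing to simple graphs]\label{lem:simple}
Let $|U|=n$, and let $p\ge Cn^4/\eps^2$ be a prime, where $C$ is a large absolute constant. From a weighted graph $w$ on $U$, one can construct in polynomial time a simple graph $\hat w$ on $U\times\mathbb F_p^2$ with the following property. For every $f$ on $U\times\mathbb F_p^2$ with $\|f\|\le1$ pointwise,
\[
|Q(\hat w,f)-Q(w,\bar f)|\le\eps,\qquad\text{where }\bar f(u)=p^{-2}\sum_af(u,a).
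\]
\end{lem}

\begin{proof}
Let $r_{uv}=\lfloor p\,w(u,v)\rfloor$. Join distinct vertices $(u,a)$ and $(v,b)$ when $a\cdot b\bmod p$ lies in $\{0,\dots,r_{uv}-1\}$. Before loops are removed, the $(u,v)$ block of the adjacency matrix has entries $\sum_{s\in\mathbb F_p}c_se^{2\pi\mathrm i\,s(a\cdot b)/p}$. Here $c_0=r_{uv}/p$, and $\sum_s|c_s|\le\sqrt p$ by Parseval's identity. For $s\ne0$, the matrix $(e^{2\pi\mathrm i\,s(a\cdot b)/p})_{a,b}$ has norm $p$.

Hence the adjacency matrix equals $w\otimes J+E$, where $J$ is the all-ones matrix and $\|E\|\le n(p^{3/2}+p)+1\le3np^{3/2}$. For functions $f$ and $g$ of pointwise norm at most one,
\[
p^{-4}\Big|\sum_{x,y}E(x,y)\langle f(x),g(y)\rangle\Big|\le p^{-4}\|E\|\,np^2\le3n^2p^{-1/2}.
\]
Apply this with $g=f$, with $g$ a constant unit vector, and with $f=g=1$. These choices control the edge term, the degree-weighted mean and the total edge weight, respectively. So the two modularities differ by $O(n^2p^{-1/2})$.
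\end{proof}

Partitions and SDP solutions on $U$ extend to $U\times\mathbb F_p^2$ by copying. Conversely, if $f$ is a partition, then $\bar f$ is a soft partition, and our soundness bounds cover soft partitions. For a multilayer network, we use the same prime in every layer.

\subsection{Proof of Theorem~\ref{thm:multi} (Impossibility)}

\begin{proof}
Given a unique game, take the node set $W\times[k]^N$ and one layer $w_j$ for each $j\in I$. To sample an edge of $w_j$, draw two independent neighbors $u,u'$ of $j$ and a $\rho$-correlated uniform pair $(X,X')$ in $[k]^N$. Join $(u,X\circ\sigma_{ju})$ to $(u',X'\circ\sigma_{ju'})$.

Suppose $\chi$ satisfies a $1-\zeta$ fraction of the edges. Put the node $(u,x)$ in community $x_{\chi(u)}$. If both sampled constraints are satisfied, the endpoints lie in communities $X_{\chi(j)}$ and $X'_{\chi(j)}$. So the average edge term is at least $\rho(1-2\zeta)$. The degree tax is $1/k$ in every layer. Hence $Q^*\ge\rho-2\zeta-\eps$.

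Suppose instead that the value is at most $\zeta$, and let $F$ be a soft partition. At a cost of $\eps$, assume that it takes values in $\Delta_k$. Put $F_u=F(u,\cdot)$ and $f_j(x)=\E_uF_u(x\circ\sigma_{ju})$, where $u$ is a random neighbor of $j$. Then
\[
Q(w_j,F)=\Stab_\rho(f_j)-\|\E f_j\|^2 .
\]
Take $d$ and $\tau$ from Lemma~\ref{lem:inv}. Call $j$ \emph{bad} if $\Inf_i^{\le d}(f_j)>\tau$ for some $i$, and label it by such an $i$. Influences are convex and at most one. So at least a $\tau/2$ fraction of the neighbors $u$ of a bad $j$ have $\Inf^{\le d}_{\sigma_{ju}^{-1}(i)}(F_u)\ge\tau/2$.

The degree-$d$ influences of $F_u$ sum to at most $d$, so at most $2d/\tau$ of them reach $\tau/2$. Label $u$ by a random such coordinate, if there is one. If more than an $\eps$ fraction of $I$ were bad, this labeling would satisfy at least an $\eps\tau^2/(4d)$ fraction of the edges in expectation. Choose $\zeta<\min\{\eps,\eps\tau^2/(4d)\}$ to exclude this. Lemma~\ref{lem:inv} then gives $Q(\mathcal G,F)\le\Lambda(\rho)+3\eps$, including the initial cost. Lemma~\ref{lem:simple} makes the layers simple.
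\end{proof}

\subsection{Proof of Theorem~\ref{thm:round}}

\begin{proof}
Let $K_{uv}=\langle f(u),f(v)\rangle\in[0,1]$. Let $P_{uv}$ be the probability that $u$ and $v$ receive the same community, and let $b=\E_{h\sim\mathcal D}\|\E h(Z)\|^2$. For $u\ne v$, we have $P_{uv}-b=\varphi(K_{uv})$. For $u=v$, we have $\varphi(1)\le1-b\le1$. By \eqref{eq:convex}, every pair therefore satisfies
\[
\varphi(K_{uv})\le P_{uv}-b\le K_{uv}.
\]
The constant $b$ cancels between the edge term and the degree tax. By Jensen's inequality, the expected modularity in layer $j$ is at least $\E_{w_j}\varphi(K_{uv})-d_j\ge\varphi(c_j)-d_j$.

Let $\mathcal C\subset C[0,1]$ be the convex hull of the functions $\varphi_h$. The map $(\varphi,r)\mapsto r-\varphi(r)$ is continuous, affine in $\varphi$ and concave in $r$. Since $[0,1]$ is compact, the minimax theorem of Sion (1958) gives
\[
\inf_{\varphi\in\mathcal C}\max_{r\in[0,1]}\{r-\varphi(r)\}=\sup_{r\in[0,1]}\{r-\Lambda(r)\}=\alpha_* .
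\]
So some finite mixture satisfies $\varphi(r)\ge r-\alpha_*-\eps/2$ for all $r$. Approximate each $h$ in $L^2$ by a $\Delta_k$-valued step function with rational data, and make the mixture weights rational. This changes $\varphi$ uniformly by at most $\eps/2$ and gives $\mathcal D$ a finite description. Averaging $\varphi(c_j)-d_j\ge c_j-d_j-\alpha_*-\eps$ over the layers completes the proof.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:values} and Corollary~\ref{cor:high}}

\begin{proof}[Proof of Proposition~\ref{prop:values}]
{\bf Step 1 (Reduction to one variable).} Let $Z,Z'$ be standard normal with correlation $\rho$. For $\mu=\bar\Phi(s)$, put $b(\mu)=\Prb(Z>s,\ Z'\le s)$. Borell's inequality states that a $[0,1]$-valued function of mean $\mu$ on Gaussian space has noise stability at most $\mu-b(\mu)$. Apply it to each coordinate of $h$, and recall that the means sum to one. This gives
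\begin{equation}\label{eq:borell}
1-\Lambda(\rho)\ge\inf_{0<\mu\le1}\{\mu+b(\mu)/\mu\}.
\end{equation}
Let $a=\sqrt{(1-\rho)/(1+\rho)}$. Then $b'(\mu)=1-2\bar\Phi(as)$, so $b$ is concave and $b(\mu)/\mu$ is nonincreasing. Also $b(1-\mu)=b(\mu)$. The formula of Owen (1956) and Jensen's inequality in the variable $x^2$ give
\begin{equation}\label{eq:owen}
b(\mu)=\frac1\pi\int_0^a\frac{e^{-s^2(1+x^2)/2}}{1+x^2}\,dx\ \ge\ \frac{a}{\pi(1+a^2/3)}\,e^{-s^2(1+a^2/3)/2}.
\end{equation}

{\bf Step 2 (Two explicit values).} We show that $D(\mu)=b(\mu)+\mu^2-c\mu\ge0$ on $[0,1]$ for $(\rho,c)=(0.9,0.402)$ and $(0.8,0.53)$. By \eqref{eq:borell}, this gives $\Lambda(\rho)\le1-c$. Since $D(\mu)-D(1-\mu)=(2\mu-1)(1-c)$, it suffices to treat $\mu\le1/2$. Inequality \eqref{eq:owen} yields the following values. The entries for $b$ and $\sqrt D$ are lower bounds.
\begin{center}
\begin{tabular}{cc|cc|cc}
\hline
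&&\multicolumn{2}{c|}{$(\rho,c)=(0.9,0.402)$}&\multicolumn{2}{c}{$(\rho,c)=(0.8,0.53)$}\\
$s$&$\mu$&$b$&$\sqrt D$&$b$&$\sqrt D$\\
\hline
2.0&0.022750&0.009377&0.027&0.012858&0.036\\
1.5&0.066807&0.022843&0.021&0.031860&0.030\\
1.2&0.115070&0.034493&0.038&0.048490&0.027\\
0.8&0.211855&0.051821&0.107&0.073419&0.077\\
0&0.5&0.071766&0.347&0.102313&0.295\\
\hline
\end{tabular}
\end{center}
In the first row, $b(\mu)/\mu>c$. By monotonicity, $D\ge0$ for all smaller $\mu$. Between consecutive rows $\mu_0<\mu_1$, concavity of $b$ gives, for $x\in[0,1]$,
\[
D((1-x)\mu_0+x\mu_1)\ge(1-x)D(\mu_0)+xD(\mu_1)-x(1-x)(\mu_1-\mu_0)^2 .
\]
By Cauchy--Schwarz, the right side is nonnegative if $\sqrt{D(\mu_0)}+\sqrt{D(\mu_1)}\ge\mu_1-\mu_0$. The four gaps are less than $0.045$, $0.049$, $0.097$ and $0.289$, so this holds in both cases.

{\bf Step 3 (Asymptotic lower bound).} Let $\rho=1-u$ and $\mu_0=\sqrt u\log(1/u)$. Then $\mu_0\ge\ell(u)$ for small $u$, which handles $\mu\ge\mu_0$ in \eqref{eq:borell}. The threshold $s$ of $\mu_0$ satisfies $s\sim\sqrt{\log(1/u)}$, and $a\sim\sqrt{u/2}$. For $\mu\le\mu_0$, use \eqref{eq:owen} and $\bar\Phi(s)\le e^{-s^2/2}/(s\sqrt{2\pi})$ to get
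\[
\frac{b(\mu)}{\mu}\ge\frac{b(\mu_0)}{\mu_0}\ge(1-o(1))\,as\sqrt{2/\pi}=(2^{-1/2}-o(1))\,\ell(u).
\]

{\bf Step 4 (Asymptotic upper bound).} Let $C_i=\{x\in\R^k\colon x_i=\max_jx_j\}$, and let $\gamma^+(C_i)$ be its Gaussian surface area. For Gaussian vectors with correlation $\cos\theta$, Ledoux (1994) shows that
\[
\Prb(Z\in C_i,\ Z'\notin C_i)\le\theta\,\gamma^+(C_i)/\sqrt{2\pi}.
\]
The inner normal of each face of $C_i$ has $i$-th coordinate $1/\sqrt2$. By the divergence theorem, $\gamma^+(C_i)=\sqrt2\,\E[Z_i\mathbf 1_{C_i}(Z)]$. Hence $\sum_i\gamma^+(C_i)=\sqrt2\,\E\max_iZ_i\le2\sqrt{\log k}$, and the function $h$ of this partition satisfies
\[
1-\varphi_h(\cos\theta)\le1/k+\theta\sqrt{2\log k/\pi}.
\]
Take $\cos\theta=1-u$ and $k=\lceil u^{-1/2}\rceil$. The right side is $(1+o(1))\ell(u)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:high}]
Suppose $Q^*\ge1-u$, and solve the SDP to accuracy $u^2$. Then $c_1-d_1\ge1-u'$, where $u'=u+u^2$. Since $c_1\le1$ and $d_1\ge0$, we have $c_1\ge1-u'$ and $d_1\le u'$. Round with the partition from Step 4. By Theorem~\ref{thm:round}, the expected modularity is at least $\varphi_h(1-u')-u'\ge1-(1+o(1))\ell(u)$.

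For hardness, apply Theorem~\ref{thm:single} with $\rho=1-u/2$, for which $\rho/(2-\rho)>1-u$. Proposition~\ref{prop:values} gives
\[
1-\Lambda(\rho)\ge(2^{-1/2}-o(1))\,\ell(u/2)=(1/2-o(1))\,\ell(u).
\]
Taking $\eps$ sufficiently small in terms of $u$ and $c$ completes the proof.
\end{proof}

\end{document}
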